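\documentclass{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{oprob}[thm]{Open Problem}
\numberwithin{equation}{section}

\newcommand{\id}{\mathsf{id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\type}{\mathsf{Type}}
\newcommand{\baut}{B\mathsf{Aut}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\btwo}{\mathbf{2}}
\newcommand{\mltt}{\textsc{mltt}}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\ct}{\cdot}
\newcommand{\brck}[1]{\lVert #1\rVert}

\begin{document}

\title{A short proof of the splitting theorem for idempotents in type theory}
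\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shulman showed that intensional Martin-L\"of type theory cannot prove that all idempotents split, but that under function extensionality one coherence condition is necessary and sufficient for a splitting.
We give short proofs of both statements.
For the first, we follow a single point under the map $Z\mapsto Z+\bN$ on a univalent universe; propositional truncation is not needed.
For the second, we isolate a class of paths that is closed under composition and inversion, and observe that the coherence condition places the witness of idempotency in this class.
The main path calculation then takes two lines.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The question of whether idempotents split in Martin-L\"of type theory (\mltt) was raised by Escard\'o and settled by Shulman~\cite{shulman}.
Here we take a shorter route to the answer.

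Suppose that $f:X\to X$ comes with a witness $I:\prod_{x:X}(f(f(x))=f(x))$; following~\cite{shulman}, we then call $f$ a \emph{pre-idempotent}.
To \emph{split} $f$ is to write it as $s\circ r$, where $r\circ s$ is an identity.
If $X$ is a set, the fixed points of $f$ do the job.
In general, however, the witness matters.
It gives two paths from $f(f(f(x)))$ to $f(f(x))$, and $f$ is called a \emph{quasi-idempotent} if $I$ can be chosen so that they agree:
\[ \textstyle J:\prod_{x:X}\big(\ap_f(I(x))=I(f(x))\big). \]
The main result of~\cite{shulman} is that this is exactly what a splitting requires.

\begin{thm}[Shulman]\label{thm:main}\
\begin{enumerate}
\item Assuming univalence, there is a pre-idempotent that is not quasi-idempotent and does not split.
If we also have propositional truncation, there is one on $\baut(\btwo^{\bN})$.
In particular, \mltt\ does not prove that all pre-idempotents split.
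\item Assuming function extensionality, an endofunction splits if and only if it is quasi-idempotent.
More precisely, a witness $I$ is induced by some splitting if and only if it admits a coherence $J$.
\end{enumerate}
\end{thm}

In~\cite{shulman}, truncation is assumed throughout part (1), and the last sentence of part (2) combines Lemma 3.6 and Theorem 7.1.

Both parts have a history in homotopy theory.
Non-split homotopy idempotents were found by Dydak and Minc and by Freyd and Heller; see~\cite{fh,dydak}.
Shulman's proofs adapt a counterexample and a splitting criterion of Lurie~\cite[Warning 1.2.4.8 and Lemma 7.3.5.14]{ha}.
A later $\infty$-categorical account is in~\cite{kerodon}: the criterion (Tags 042L and 042S) is proved by comparing the diagram of iterates of $f$ with a constant diagram, and the counterexample (Tag 042B) is treated by lifting to pointed spaces and passing to Thompson's group.
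Isaev~\cite[Proposition 8.6]{isaev} carries the construction of a splitting over to indexed type theories.
For pointed connected CW complexes there is a short splitting argument of Dydak~\cite{dydak}, but it relies on Whitehead's theorem, which is unavailable in \mltt.

The closest earlier proofs are those of~\cite[\S\S4--5]{shulman}.
We keep their constructions and replace the arguments that these constructions work.
\begin{enumerate}
\item The map $Z\mapsto Z+C$, for a type with $C+C\simeq C$, is Shulman's, as is the use of the flip of $C+C$.
He determines how an arbitrary witness must act on the summands of $C+C+C+C$, and then compares two equivalences.
We instead evaluate $J$ at one point and obtain a fixed point of the flip.
\item The splitting type, a sequential limit, and its maps to and from $X$ are also Shulman's.
To prove that they form a retraction, he passes through an auxiliary element of the limit, proves two equalities in it, and verifies the second by an induction with separate calculations for the base and the step.
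This takes three appeals to $J$ and three to naturality.
We instead introduce an invariant, that of being a \emph{link} (Definition~\ref{def:link}), which holds for the relevant paths because it holds for each of their factors.
There is then one equality to prove and no auxiliary element, and $J$ and naturality are each used once.
\end{enumerate}

We fix notation in \S\ref{sec:notation}, and recall in \S\ref{sec:necessary} why coherence is necessary.
The counterexample is in \S\ref{sec:counterexample} and the splitting in \S\ref{sec:splitting}; in \S\ref{sec:witness} we check that the splitting induces the original witness.
No result of~\cite{shulman} is assumed.
We do not revisit its further results on the type of all retractions and on fully coherent idempotents.

\section{Notation and basic facts}
\label{sec:notation}

We work informally in the type theory of~\cite{hottbook}, assuming axioms only where we say so.
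We write $\equiv$ for judgmental equality, $p\ct q$ for the path $p$ followed by $q$, and $g\sim h$ for $\prod_x(g(x)=h(x))$.
The groupoid laws for paths and the functoriality of $\ap$ are used without comment~\cite[\S\S2.1--2.2]{hottbook}.

\textbf{Function extensionality} says that the canonical map $(g=h)\to(g\sim h)$ is an equivalence, for all dependent functions $g$ and $h$.
It implies \textbf{homotopy induction}: to prove a statement about all $h$ and all $\xi:g\sim h$, it is enough to treat $h\equiv g$ and $\xi\equiv\lambda x.\refl_{g(x)}$~\cite[Corollary 5.8.6]{hottbook}.

\textbf{Univalence} says that in each universe the map $(Z=Z')\to(Z\simeq Z')$ given by transport is an equivalence.
It implies function extensionality~\cite[\S4.9]{hottbook}, and it is consistent with \mltt, by Voevodsky's model in simplicial sets~\cite{kl}.
When propositional truncation $\brck{-}$ is available, we put $\baut(C)\defeq\sum_{Z:\type}\brck{Z=C}$.

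\section{Split maps are quasi-idempotent}
\label{sec:necessary}

\begin{defn}
A \textbf{splitting} of $f:X\to X$ consists of a type $A$, maps $r:X\to A$ and $s:A\to X$, and homotopies $H:r\circ s\sim\id_A$ and $K:s\circ r\sim f$.
\end{defn}

The easy direction of the theorem is proved as in~\cite[Lemma 3.6]{shulman}; we include it for completeness.

\begin{lemma}\label{lem:necessary}
Assuming function extensionality, a splitting of $f$ induces a witness $I:f\circ f\sim f$ that admits a coherence $J$.
\end{lemma}
\begin{proof}
Transporting along the equality $s\circ r=f$ given by $K$, we may suppose that $f\equiv s\circ r$.
The induced witness is then $I(x)\defeq\ap_s(H(r(x)))$.
For any $p:a'=_Aa$, path induction gives $\ap_{r\circ s}(p)\ct H(a)=H(a')\ct p$.
Taking $p\defeq H(a)$ and cancelling, we get $\ap_{r\circ s}(H(a))=H(r(s(a)))$.
Now put $a\defeq r(x)$ and apply $\ap_s$ to both sides to obtain $J(x)$.
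\end{proof}

\section{A counterexample on the universe}
\label{sec:counterexample}

\begin{asm}
Univalence is in force throughout this section.
\end{asm}

By a \textbf{subuniverse} we mean either $\type$ itself or a type $\sum_{Z:\type}P(Z)$ in which each $P(Z)$ is a mere proposition.
We denote an element of a subuniverse $X$ by its underlying type, and for $q:Z=_XZ'$ we write $q_*:Z\to Z'$ for transport.
Paths in $X$ correspond to paths between the underlying types~\cite[Theorem 2.7.2]{hottbook}.
So by univalence, every equivalence between elements of $X$ has the form $q_*$.

\begin{thm}\label{thm:counterexample}
Let $C$ be a type with a point $c:C$ and an equivalence $C+C\simeq C$, and let $X$ be a subuniverse that contains $C$ and is closed under $f(Z)\defeq Z+C$.
Then $f:X\to X$ is pre-idempotent, but it is not quasi-idempotent and does not split.
\end{thm}
\begin{proof}
The equivalences $(Z+C)+C\simeq Z+(C+C)\simeq Z+C$ make $f$ pre-idempotent.
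By Lemma~\ref{lem:necessary}, it remains to show that no witness $I$ admits a coherence $J$.

Suppose we have $I$ and $J$.
Define $t:\prod_{Z:X}(Z+C)$ by applying $I(Z)$ to the point $c$ in the middle summand of $(Z+C)+C$:
\[ t(Z)\defeq I(Z)_*(\inl(\inr(c))). \]
For any $q:Z=_XZ'$ and $z:Z$, path induction gives
\begin{equation}\label{eq:transport}
\ap_f(q)_*(\inl(z))=\inl(q_*(z))
\qquad\text{and}\qquad
\ap_f(q)_*(t(Z))=t(Z').
\end{equation}
Put $W\defeq f(C)\equiv C+C$ and $w\defeq I(C)_*(\inr(c)):W$.
By $J(C)$ we have $I(W)=\ap_f(I(C))$, so the first equation of~\eqref{eq:transport} gives $t(W)=\inl(w)$.
Hence for every $q:W=_XW$,
\[ \inl(q_*(w))=\ap_f(q)_*(\inl(w))=\ap_f(q)_*(t(W))=t(W)=\inl(w). \]
Since $\inl$ is injective, $w$ is fixed by every automorphism of $C+C$.
But the automorphism that exchanges the two summands has no fixed point.
\end{proof}

\begin{corollary}\label{cor:examples}
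The map $Z\mapsto Z+\bN$ on $\type$ is a pre-idempotent that is not quasi-idempotent and does not split.
With propositional truncation, the same is true of $Z\mapsto Z+\btwo^{\bN}$ on $\baut(\btwo^{\bN})$.
\end{corollary}
\begin{proof}
The even and odd numbers give $\bN+\bN\simeq\bN$.
For $C\defeq\btwo^{\bN}$, a constant sequence is a point, and separating the first term of a sequence from the rest gives $C\simeq C+C$.
Finally, $Z=C$ implies $Z+C=C+C=C$, so $\baut(C)$ is closed under adding $C$.
\end{proof}

A proof in \mltt\ that all pre-idempotents split, or that they are all quasi-idempotent, would remain valid after adding univalence, and would then contradict Corollary~\ref{cor:examples}.
As univalence is consistent, there is no such proof.
This establishes Theorem~\ref{thm:main}(1).

\section{Quasi-idempotents split}
\label{sec:splitting}

\begin{asm}
In this section and the next we assume only function extensionality, and we fix a quasi-idempotent $(f,I,J)$ on a type $X$.
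\end{asm}

The argument rests on the following notion.

\begin{defn}\label{def:link}
For $x,y:X$, a \textbf{link from $x$ to $y$} is a path $\gamma:f(x)=f(y)$ together with an equality
\[ \ap_f(\gamma)\ct I(y)=I(x)\ct\gamma. \]
\end{defn}

\begin{lemma}\label{lem:links}\
\begin{enumerate}
\item For any $q:x=y$, the path $\ap_f(q)$ is a link from $x$ to $y$.
\item The path $I(x)$ is a link from $f(x)$ to $x$.
\item Composites and inverses of links are links.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is the naturality of $I$, and is immediate by path induction on $q$.
Part (2) asks for $\ap_f(I(x))\ct I(x)=I(f(x))\ct I(x)$, which holds by $J(x)$.
For (3), rewrite the defining equality as $\ap_f(\gamma)=I(x)\ct\gamma\ct I(y)^{-1}$; both sides preserve composites and inverses.
\end{proof}

As in~\cite{shulman}, we split $f$ through the limit of $\cdots\xrightarrow{f}X\xrightarrow{f}X$, which lies in the same universe as $X$.
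That is, we put
\begin{gather*}
\textstyle A\defeq\sum_{a:\bN\to X}\prod_{n:\bN}(f(a_{n+1})=a_n),\\
s(a,\alpha)\defeq a_0,\qquad r(x)\defeq(\lambda n.f(x),\,\lambda n.I(x)).
\end{gather*}
We need the usual way of producing paths in such a limit.

\begin{lemma}\label{lem:paths}
Let $(a,\alpha),(b,\beta):A$, and suppose that $\xi:\prod_{n:\bN}(a_n=b_n)$ satisfies $\ap_f(\xi_{n+1})\ct\beta_n=\alpha_n\ct\xi_n$ for all $n$.
Then there is a path $e:(a,\alpha)=(b,\beta)$ with $\ap_s(e)=\xi_0$.
\end{lemma}
\begin{proof}
By homotopy induction we may take $b\equiv a$ and $\xi_n\equiv\refl$.
The hypothesis then gives $\alpha\sim\beta$, hence $\alpha=\beta$.
After path induction on this equality, $e\defeq\refl$ works.
\end{proof}

\begin{thm}\label{thm:splits}
The maps $r$ and $s$ are part of a splitting of $f$.
\end{thm}
\begin{proof}
We have $s\circ r\equiv f$, so it remains to prove $(a,\alpha)=r(a_0)$ for each $(a,\alpha):A$.
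By Lemma~\ref{lem:links}, the recursion
\[ \gamma_0\defeq\refl_{f(a_0)},\qquad
\gamma_{n+1}\defeq I(a_{n+1})^{-1}\ct\ap_f(\alpha_n)\ct\gamma_n \]
defines a link $\gamma_n$ from $a_n$ to $a_0$ for every $n$: the three factors are links from $a_{n+1}$ to $f(a_{n+1})$, from there to $a_n$, and from there to $a_0$.
Therefore
\begin{equation}\label{eq:key}
\ap_f(\gamma_{n+1})\ct I(a_0)=I(a_{n+1})\ct\gamma_{n+1}=\ap_f(\alpha_n)\ct\gamma_n.
\end{equation}
Now let $\xi_n\defeq\alpha_n^{-1}\ct\gamma_{n+1}:a_n=f(a_0)$.
Using~\eqref{eq:key} with $n+1$ in place of $n$, we get
\[ \ap_f(\xi_{n+1})\ct I(a_0)
=\ap_f(\alpha_{n+1})^{-1}\ct\ap_f(\gamma_{n+2})\ct I(a_0)
=\gamma_{n+1}=\alpha_n\ct\xi_n. \]
So Lemma~\ref{lem:paths} gives $e:(a,\alpha)=r(a_0)$, and we set $H(a,\alpha)\defeq e^{-1}$.
\end{proof}

\begin{rmk}
A link from $x$ to $y$ amounts to a path from $(f(x),I(x))$ to $(f(y),I(y))$ in the type $\sum_{z:X}(f(z)=z)$ of fixed points~\cite[Theorems 2.7.2 and 2.11.3]{hottbook}.
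This is the type that splits $f$ when $X$ is a set.
It does not split $f$ in general, but $J$ ensures that all the terms $a_n$ of an element of $A$ determine the same point of it.
The paths $\xi_n$ above agree, up to the groupoid laws, with those obtained by combining the two stages of Shulman's proof.
The saving comes from remembering that $\gamma_n$ is a path of fixed points, and not just a path in $X$.
\end{rmk}

\section{The splitting remembers the witness}
\label{sec:witness}

\begin{thm}\label{thm:witness}
The witness induced by the splitting of Theorem~\ref{thm:splits} is equal to $I$.
\end{thm}
\begin{proof}
Since $s\circ r\equiv f$, the induced witness at $x$ is $\ap_s(H(r(x)))$.
By Lemma~\ref{lem:paths} this equals $\xi_0^{-1}$, computed for $a_n\equiv f(x)$ and $\alpha_n\equiv I(x)$.
In this case $\gamma_1=I(f(x))^{-1}\ct\ap_f(I(x))=\refl$ by $J(x)$, so $\xi_0^{-1}=\alpha_0\equiv I(x)$.
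\end{proof}

Together, Lemma~\ref{lem:necessary} and Theorems~\ref{thm:splits} and~\ref{thm:witness} prove Theorem~\ref{thm:main}(2).

\section{Conclusions}
\label{sec:conclusions}

Each half of the theorem comes down to one use of the coherence $J$.
For $Z\mapsto Z+C$, it would produce a point of $C+C$ fixed by every automorphism.
For a general quasi-idempotent, it makes $I(x)$ a link, and the splitting follows because links compose.

In the proof of Theorem~\ref{thm:splits}, function extensionality enters only through Lemma~\ref{lem:paths}.
Our argument does not remove that use, and so does not settle the following question from~\cite{shulman}.

\begin{oprob}[Shulman]
Does plain \mltt, with no extensionality axiom, prove that every quasi-idempotent has a splitting?
\end{oprob}

\end{document}
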